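\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{\boldmath #1}}
\newcommand{\prop}[1]{\textsf{#1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Net}{\mathcal{N}}

\begin{document}
\title{Bend-minimum Orthogonal Drawings of Planar 4-Graphs in $2^{\tilde O(\sqrt k)}\,n$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex planar graph of maximum degree at most four, with at most $k$ vertices of degree four. We give a deterministic algorithm that finds an orthogonal drawing of $G$ with the fewest bends over all planar embeddings in $2^{O(\sqrt k\log^{5/2}k)}\,n$ time. Linear time was previously known for $k=0$, while the best bound in terms of $k$ was $O(6^k n^4\log n)$, for biconnected graphs. The dependence on $n$ is optimal. We also prove that, under the Exponential Time Hypothesis, the exponent is optimal up to its polylogarithmic factor.
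\end{abstract}

\section{Introduction}\label{se:intro}

The problem of drawing a planar graph with horizontal and vertical segments, no crossings, and as few bends as possible goes back to Storer~\cite{Storer}. Such drawings exist exactly for the planar \emph{4-graphs}, where a $d$-graph is a graph of maximum degree at most $d$. When the planar embedding is given, Tamassia~\cite{Tamassia} reduces the problem to a min-cost flow, and Cornelsen and Karrenbauer~\cite{CK} compute this flow in $O(n^{3/2})$ time.

The picture changes in the variable embedding setting, where the algorithm must also choose the embedding. Garg and Tamassia~\cite{GT} show that it is then NP-hard even to decide whether bends are needed. The hardness comes from the vertices of degree four. For planar 3-graphs, Di Battista et al.~\cite{DLV} give an $O(n^5\log n)$-time algorithm, Chang and Yen~\cite{CY} achieve $\tilde O(n^{17/7})$, and Didimo, Liotta, and Patrignani~\cite{DLP} achieve $O(n^2)$. Didimo, Liotta, Ortali, and Patrignani~\cite{DLOP} reach the optimal bound $O(n)$.

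It is therefore natural to measure the running time in terms of the number $k$ of degree-4 vertices. To our knowledge, the best such bound is still $O(6^k n^4\log n)$, proved for biconnected graphs by Didimo and Liotta~\cite{DL} in 1998. For the related decision problem with a bend budget on each edge, Bl\"asius et al.~\cite{BLR} use $2^{O(k)}n$ flow computations. A linear dependence on $n$ has recently been obtained by Ortali~\cite{Ortali}, who tests in $2^{O(k)}n$ time whether a series-parallel graph can be drawn without bends. Other parameters, such as treewidth, are studied in~\cite{DDLMO,DLM}.

\myparagraph{Contribution and outline.} We extend the linear bound for planar 3-graphs to every fixed $k$ and, at the same time, make the dependence on $k$ subexponential.

\begin{theorem}\label{th:main}
Let $k\ge2$ and let $G$ be an $n$-vertex planar 4-graph with at most $k$ vertices of degree four. A bend-minimum orthogonal drawing of $G$ in the variable embedding setting can be computed deterministically in $2^{O(\sqrt k\log^{5/2}k)}\,n$ time. The same holds if a given edge or a given vertex is required to lie on the external face.
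\end{theorem}

\begin{theorem}\label{th:lower}
Unless the Exponential Time Hypothesis (ETH) fails, no algorithm decides in $2^{o(\sqrt k)}\,n^{O(1)}$ time whether such a graph has an orthogonal drawing without bends.
\end{theorem}

A factor $\log^{5/2}k$ in the exponent remains between the two bounds. Theorem~\ref{th:main} gives polynomial time for $k=O(\log^2n/(\log\log n)^5)$, compared with $k=O(\log n)$ in~\cite{DL}. Unlike~\cite{DLOP,DLP}, it does not also optimize the number of bends per edge.

As in~\cite{DLV,DLP}, the algorithm visits a decomposition of $G$ bottom-up and records the cost of each shape of each component. In the triconnected parts, we view a drawing as a solution of difference constraints on a planar graph, and we guess separators made of shortest paths, in the spirit of the Voronoi separators of Marx and Pilipczuk~\cite{MP}. These paths are shortest only after the unknown bent edges have been removed, so their endpoints do not determine them. The main new step deals with this difficulty. We show that the bends cluster around the degree-4 vertices, and that for this reason $O(k\log k)$ cuts leave only paths with short descriptions. The count uses the sampling method of Clarkson and Shor~\cite{CS}. The linear dependence on $n$ comes from Baker's layering~\cite{Baker} and from the cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW}.

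Sec.~\ref{se:prel} introduces the decomposition. Sec.~\ref{se:properties} proves the structural properties of optimal drawings, and Sec.~\ref{se:algorithm} presents the algorithm. Sec.~\ref{se:lower} proves Theorem~\ref{th:lower}, and Sec.~\ref{se:open} lists open problems. Four auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{se:prel}

See~\cite{DETT} for orthogonal representations and SPQR-trees; the latter can be built in linear time~\cite{GM}. The input graph $G$ is simple, and we may assume that it is connected and has an edge. Auxiliary graphs may have parallel edges. Embeddings are on the sphere, and cycles are simple and oriented. A \emph{left end} of a cycle $C$ is an incidence between a vertex of $C$ and an edge that leaves it on the left side of $C$; their number is $\lambda(C)$. The \emph{radial graph} of an embedded graph is its vertex-face incidence graph. We use two known results. The first is a special case of a theorem of Rahman, Nishizeki, and Naznin.

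\begin{theorem}[\cite{RNN}]\label{th:RNN}
Suppose that, in a biconnected plane 3-graph, every cycle $C$ with the external face on its left and $\lambda(C)\le3$ has at least four vertices of degree two. Then an embedding-preserving orthogonal drawing without bends exists and can be computed in linear time.
\end{theorem}

\begin{theorem}[\cite{GLM,KW}]\label{th:KW}
Given a digraph and a set $X$ of its vertices, one can compute in deterministic quasi-polynomial time a set of $|X|^{O(1)}$ vertices that contains a minimum $(X_1,X_2)$-vertex cut for all $X_1,X_2\subseteq X$. Here a cut may contain vertices of $X$.
\end{theorem}

The algorithm of~\cite{KW} is randomized only in the construction of a gammoid representation, which is derandomized in~\cite{GLM}. Koana and Kumabe~\cite{KK} have since derandomized the cut-covering lemma in polynomial time.

\myparagraph{Orthogonal Representations.}
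A \emph{labeling} of a connected embedded graph gives each corner an \emph{angle}, in units of $90^\circ$. It also gives each edge $e$ an integer $b(e)$, its number of right bends, which changes sign when $e$ is reversed. A walk \emph{turns} by $b(e)$ along an edge $e$. At a vertex, it turns by $2$ minus the sum of the angles on its right. We require that every face boundary, traversed with the face on the right, has total turn $4$, and that the angles at every vertex sum to $4$ or to $-4$. By Euler's formula, exactly one vertex has sum $-4$; we call it the \emph{external vertex}. Summing over the faces to the right of a cycle $C$ and using Euler's formula again, the total turn of $C$ is
\begin{equation}\label{eq:turn}
t(C)=\begin{cases}-4&\text{if the external vertex is strictly to the right of $C$,}\\ \phantom{-}4&\text{otherwise.}\end{cases}
\end{equation}

A vector of angles is \emph{admissible} at a vertex of $G$ if it consists of positive integers with sum $4$, or arises from such a vector by subtracting $8$ at one \emph{marked} corner. The marked corner identifies the external face. By~\cite{Tamassia}, the labelings of $G$ with admissible angles describe exactly the orthogonal representations in which no edge bends in both directions. The \emph{cost} of a labeling is $\sum_e c(e)|b(e)|$, where each edge of $G$ has \emph{price} $c(e)=1$. To force a vertex or an edge onto the external face, we allow only its corners to be marked; nothing else in the paper changes.

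Once the embedding and the external vertex are fixed, labelings are flows in Tamassia's planar network. It has a node for each vertex and each face, an arc for each corner, and an arc across each edge.

\myparagraph{Splitting Degree-4 Vertices.}
Suppose that a vertex has degree two in two blocks, or degree three in two skeletons of the SPQR-tree of a block. Then its four edges form two pairs, each consecutive in every planar embedding. We split it into two vertices, one per pair, joined by a \emph{diagonal} edge of price $2$. At both new vertices the admissible angles are $1$ between the edges of the pair and $3/2$ at the other two corners, again possibly with a marked corner. The minimum cost does not change, because a bend of a diagonal edge can be moved onto the other two edges at one of its ends.

We repeat this as long as possible, in $O(kn)$ total time, and still call the result $G$. A vertex is \emph{hard} if it has degree four or is an end of a diagonal edge; there are at most $2k$ hard vertices. In all labelings, angles between a diagonal and a non-diagonal edge belong to $\mathbb Z+\frac12$, and all other angles are integers.

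\myparagraph{Components, Tables, and Pieces.}
A \emph{component} is a vertex set $S$ such that both $S$ and its complement induce connected graphs and at most three edges, the \emph{legs}, leave $S$. Contracting $S$ in a labeling yields a labeling: if the part of a face boundary inside $S$ turns by $r$, the new corner in that face gets angle $2-r$. These are the \emph{angles of $S$}.

Now contract instead the complement of $S$ to a vertex $\rho$. The \emph{table} $T_S(a)$ is the minimum cost, over all embeddings, of a labeling of this graph with angle vector $-a$ at $\rho$ and admissible angles in $S$. Such a labeling can be glued to any labeling of $G/S$ with angles $a$ at $S$. We mirror one of the two if necessary, which suffices for three legs, and add up the bends on each leg. Conversely, every labeling of $G$ splits in this way, with all bends of the legs kept in $G/S$. So we may replace $S$ by one vertex that pays $T_S(a)$ for the angles $a$. The table of an original vertex is $0$ on admissible vectors and $\infty$ elsewhere.

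In a sequence of such contractions, the \emph{piece} of $S$ is the current graph with the complement of $S$ contracted to $\rho$. Thus $T_S$ is determined by the piece and by the tables of its other vertices. The graph that remains at the end is the \emph{last piece}; there $\rho$ is an arbitrary vertex and keeps its own table.

\begin{lemma}\label{le:pieces}
A sequence of contractions of components, whose pieces have total size $O(n)$ and the following properties, can be computed in $O(n)$ time.

\smallskip\noindent\prop{T1} Each piece is either \emph{small}, i.e., of constant size, or \emph{large}, i.e., a subdivision of a simple triconnected graph $J$ in which every 3-edge cut consists of the edges at one vertex.

\noindent\prop{T2} If $S$ contains no hard vertex, its piece has one embedding up to mirroring.

\noindent\prop{T3} For a cycle $C$ of a large piece, some closed walk of length at most $2\lambda(C)$ in the radial graph passes within distance one of every vertex of $C$. If $\lambda(C)\le3$, each face of $J$ to the left of $C$ has all but at most two of its edges on~$C$.
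\end{lemma}

\section{Properties of Bend-Minimum Orthogonal Representations of Planar 4-Graphs}\label{se:properties}

For a vertex of degree at most three, a \emph{box} is the set of integer angle vectors that have a given sum and whose entries lie in given intervals. The \emph{standard vectors} are $(4)$, $(2,2)$, and the permutations of $(2,1,1)$. A box is \emph{standard} if it contains all standard vectors of its length. We often use the following observation.

\smallskip\noindent$(\ast)$ \emph{The largest turn that a standard box allows to a cycle is at least $0$, and it is at least $1$ if the cycle has a left end at that vertex. Once the marked corner is fixed, the same holds for the admissible vectors of a non-hard vertex of $G$, and a cycle turns by at least $-1$ at a hard vertex.}

\begin{lemma}\label{le:tight}
Consider a connected embedded graph in which each vertex has either prescribed angles or a box, and each edge has an integer capacity $\kappa(e)\ge0$. Let $H$ be a labeling that obeys the vertex constraints and minimizes $\sum_e c(e)\max\{0,|b(e)|-\kappa(e)\}$. There is a family of \emph{tight cycles} such that:

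\smallskip\noindent\prop{C1} Every edge with $|b(e)|>\kappa(e)$ lies on a tight cycle, and every edge $e$ lies on at most $c(e)$ of them.

\noindent\prop{C2} Along a tight cycle, every edge has $b(e)\ge\kappa(e)$, and every vertex with a box makes the largest turn that its box allows.
\end{lemma}
\begin{proof}
$H$ is a min-cost flow. Let $\pi$ be optimal integer potentials on the faces. For an edge $e$ with right face $f$ and left face $g$, complementary slackness gives $|\pi(f)-\pi(g)|\le c(e)$ and the implications
\[b(e)>\kappa(e)\ \Rightarrow\ \pi(f)>\pi(g)\ \Rightarrow\ b(e)\ge\kappa(e).\]
Also, no box allows a unit of angle to move from a corner to one of smaller potential. For each integer $i$, the edges with $\pi\ge i$ on the right and $\pi<i$ on the left form an Eulerian digraph. Decompose each of these digraphs into cycles. At a vertex of degree at most three, the corners to the right of such a cycle are exactly those with $\pi\ge i$, so their sum is as small as the box allows. \qed
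\end{proof}

Our first application bounds the part of each table that matters. It plays the role of the spirality bound of~\cite{DLP}. Let $L=2k+9$.

\begin{lemma}\label{le:range}
$G$ has a minimum-cost labeling $H^*$ in which all angles of all components contracted in Lemma~\ref{le:pieces} have absolute value at most $L$.
\end{lemma}
\begin{proof}
Take a minimum-cost labeling $H$. For each contracted component $S$ and each of its corners, subdivide the two legs of the corner close to $S$, and join the new vertices by a \emph{chord} inside the face. The components form a laminar family, so the chords need not cross. At a new vertex, prescribe that the leg stays straight and that the chord divides a flat angle as $1+1$, or as $\frac12+\frac32$ on a diagonal edge. With suitable bends on the chords, $H$ extends to this graph.

Fix the marked corner and the angles at hard vertices. Give capacity $|b(e)|$ to the middle segment of each edge $e$, capacity $0$ to its other segments, and capacity $2k+8$ to each chord. Apply Lemma~\ref{le:tight}, and suppose that an edge of a tight cycle $C$ exceeds its capacity. If $C$ has no chord, it turns more than it does in $H$, contradicting~\eqref{eq:turn}. Otherwise, each chord together with its ends contributes at least $2k+5$ to $t(C)$. By $(\ast)$ we get $t(C)\ge5$, again a contradiction.

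So some labeling respects all capacities, and it induces a minimum-cost labeling $H^*$ of $G$. Delete all chords but one and consider the face between this chord and its component. Its total turn is $4$, so the corresponding angle of the component differs by at most one from the number of bends of the chord. \qed
\end{proof}

A vertex, original or obtained by contraction, is \emph{ordinary} if it contains no hard vertex. The next lemma extends to three legs the behavior of series components described in~\cite{DLV,DLP}.

\begin{lemma}\label{le:ordinary}
Every ordinary vertex $v$ has the following properties.

\smallskip\noindent\prop{B1} The vectors of sum $4$ that minimize $T_v$ form a standard box, the \emph{box of $v$}.

\noindent\prop{B2} In a labeling where $v$ is not external, its angles can be moved into its box, by changing only the bends of its legs, without increasing the total cost.

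\noindent\prop{B3} Given the boxes and the minima of the vertices contracted into $v$, time linear in the size of the piece suffices to compute the box and the minimum of $v$, and to compute a labeling of the piece that attains any given vector of the box.
\end{lemma}

\myparagraph{Large Pieces.}
Let $K$ be an embedded large piece with $m$ vertices. Let $U$ consist of $\rho$ and the non-ordinary vertices of $K$, so $|U|\le2k+1$. For a vertex $z$, put $U_z=U\cup\{z\}$. A \emph{$z$-labeling} is a labeling of $K$ with external vertex $z$ in which the angles at $U_z$ have absolute value at most $L$ and all other vertices are in their boxes. In the rest of this section, distances are measured in the radial graph of $K$.

\begin{lemma}\label{le:base}
In $O(m)$ time one can compute a labeling $H_\rho$ of $K$ with external vertex $\rho$, standard vectors outside $U$, angles of absolute value $O(1)$ in $U$, and $O(1)$ bends.
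\end{lemma}

\begin{lemma}\label{le:local}
There is $R=O(k^2)$ with the following property. Call an edge \emph{far} if both its ends have distance more than $R$ from $U_z$. For every $z$-labeling $H$, some $z$-labeling has the same angles at $U_z$, no bends on far edges, and at most as many bends as $H$ on each other edge. It can be computed from these angles and bend numbers in $\poly(k)\,m$ time.
\end{lemma}
\begin{proof}
Prescribe the angles at $U_z$. Give capacity $0$ to the far edges and capacity $|b(e)|$ to the others, and apply Lemma~\ref{le:tight}. Suppose that an edge of a tight cycle $C$ exceeds its capacity. Then $C$ contains a far edge, since otherwise it would turn more than in $H$.

Each vertex of $U_z$ contributes at least $2-3L$ to $t(C)\le4$. By $(\ast)$, this gives $\lambda(C)=O(kL)$. By \prop{T3}, the vertices of $C$ are then within distance $O(k^2)$ of each other, so for a suitable $R$ the cycle avoids $U_z$. It follows that $t(C)\ge\lambda(C)+1$. By~\eqref{eq:turn}, we have $\lambda(C)\le3$ and $z$ is to the left of $C$. By \prop{T3}, all of $C$ is within constant distance of $z$, which is impossible as $C$ has a far edge.

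To compute the labeling, start from $H_\rho$, remove its bends, and reset the angles at $U_z$. This leaves a total imbalance of $O(kL)$ at the faces, which is removed by $O(kL)$ augmenting paths. \qed
\end{proof}

Fix $H^*$ as in Lemma~\ref{le:range}. Let $K$ be the piece of $S$ and let $a^*_S$ be the angles of $S$ in $H^*$. A $z$-labeling is \emph{optimal} if $\rho$ has angles $-a^*_S$ and its cost, including the tables of the other vertices, is $T_S(a^*_S)$. For the last piece, we require instead that the cost be that of $H^*$. By Lemma~\ref{le:range} and \prop{B2}, for some vertex $z^*$ and one of the two embeddings of $K$, there is an optimal $z^*$-labeling that uses at $U_{z^*}$ the table entries given by $H^*$.

The \emph{weight} of a vertex of $U_z$ is one plus the number of hard vertices that it represents. The total weight is $O(k)$.

\begin{lemma}\label{le:cluster}
For every optimal $z$-labeling there are cycles $C_i$ of $K$ and integers $k_i\ge1$, with $\sum_ik_i=O(k)$, such that:

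\smallskip\noindent\prop{O1} Every bent edge lies on some $C_i$.

\noindent\prop{O2} $C_i$ has $O(k_i)$ bends and $\lambda(C_i)=O(k_i)$.

\noindent\prop{O3} Some set $U_i\subseteq U_z$ of at most $k_i$ vertices, all within distance two of $C_i$, has weight at least $k_i$.
\end{lemma}
\begin{proof}
Glue the labeling to $H^*$ outside $S$, and to labelings that attain the table entries inside the vertices of $K$. The result is a minimum-cost labeling of $G$; in particular, no bends cancel in the gluing. Apply Lemma~\ref{le:tight} to it with zero capacities, fixing the marked corner and the angles at hard vertices. Keep the tight cycles that contain a bent edge of $K$.

Let $C$ be such a cycle and let $w$ be its number of hard vertices. By~\eqref{eq:turn} and $(\ast)$, the bends of $C$ and its left ends at non-hard vertices number at most $4+w$ together. Hence $\lambda(C)\le4+3w$, and $\lambda(C)\le3$ if $w=0$. The edge prices at a hard vertex sum to $4$, so it lies on at most two tight cycles. The values $w$ therefore sum to at most $4k$.

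The edges of $C$ in $K$ form a cycle $C_i$, because $C$ passes at most once through a set with at most three legs. As these sets are connected, $\lambda(C_i)\le\lambda(C)$. If $w\ge1$, let $k_i=w$ and let $U_i$ consist of the vertices of $K$ that represent the hard vertices of $C$.

If $w=0$, let $k_i=1$ and $U_i=\{z\}$. Here $t(C)>0$, so by~\eqref{eq:turn} some face at $z$ is to the left of $C_i$. By \prop{T3}, $z$ is within distance two of $C_i$, and $C_i$ contains one of any three edges of $J$ on that face. The cycles with $w=0$ are edge-disjoint and $z$ lies on at most four faces, so there are at most twelve such cycles. \qed
\end{proof}

\section{Drawing Algorithm}\label{se:algorithm}

Sec.~\ref{sse:networks} solves an optimization problem on planar graphs whose solutions are clustered in the sense suggested by Lemma~\ref{le:cluster}. Sec.~\ref{sse:pieces} reduces a large piece to $\poly(k)\,m$ instances of this problem, each of size $\poly(k)$, and proves Theorem~\ref{th:main}.

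\subsection{Computing Clustered Solutions of Planar Networks}\label{sse:networks}

A \emph{network} is a planar graph whose edges may carry directed \emph{arcs} with integer lengths. Its vertices are called \emph{nodes}, and a \emph{solution} gives each node $v$ an integer \emph{height} $h(v)$. The \emph{violation} of an arc $(u,v)$ of length $\ell$ is $\max\{0,h(v)-h(u)-\ell\}$. A \emph{strict} arc must not be violated, while a \emph{soft} arc costs its violation. A \emph{gadget} consists of a central node, at most four of its neighbors, and an arbitrary, possibly infinite, cost depending on their heights. The cost of a solution is the sum of all these costs. The \emph{distance} $d(u,v)$ counts edges and ignores arcs.

Suppose that the nodes have nonnegative weights of total at most $p$. Let $B(h)$ consist of the nodes of the gadgets and the ends of the violated arcs. The solution $h$ is \emph{$p$-clustered} if $B(h)$ is a union of \emph{clusters} $B_i$, and there are integers $p_i\ge1$ with $\sum_ip_i\le p$, such that: $(i)$~$B_i$ has weight at least $p_i$; $(ii)$~the nodes of $B_i$ can be listed so that the distances between consecutive nodes sum to at most $p_i$.

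\begin{lemma}\label{le:core}
Let $p\ge2$, and let a network have at least one gadget, at most $N$ nodes and arcs, and lengths at least $-N$. In $N^{O(\sqrt p\log^{3/2}p)}$ time one can compute a solution that costs no more than any $p$-clustered solution with heights in $[0,N]$. If there is no such clustered solution, the algorithm may report failure.
\end{lemma}
\begin{proof}
Extend the underlying simple graph to a triangulation $\Delta$ with at least four nodes, and put two opposite strict arcs of length $N$ on every edge. A clustered solution $h$ with heights in $[0,N]$ remains a clustered solution. Let $B=B(h)$. The first three steps find, for the analysis, a spanning forest with few trees whose paths come from a small known family. The last step turns this into an algorithm.

\myparagraph{Step 1: A shortest-path forest.}
Break ties by adding $2^{-j-1}$ to the length of the $j$-th arc. For a node $v$, consider the paths of non-violated arcs from any $s\in B$ to $v$, and choose the one that minimizes $h(s)$ plus its length. For $v\in B$ this is the trivial path. The chosen paths form a spanning forest $\Phi$ with root set $B$. Redefine $h(v)$ as $h(s)$ plus the unperturbed length of the chosen path. The heights in $B$ do not change and no further arc becomes violated, so the cost stays the same. All heights are now $O(N^2)$ in absolute value.

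Every violated arc has both ends in $B$. Therefore, if $P$ is a path of $\Phi$ from $s$ to $v$, and $A$ is a node set that avoids $B$ and contains $P-s$, then $P$ is the unique shortest path of arcs from $s$ to $v$ inside $A\cup\{s\}$. It remains to find such sets $A$ with short descriptions.

\myparagraph{Step 2: Sets that avoid $B$.}
Let $q$ be the least power of two with $q\ge2p$, and let $r$ range over $1,2,4,\dots,q$. A node is \emph{$r$-heavy} if the nodes within distance $r$ of it have weight at least $r/2$. Let $Z_r$ be the set of nodes that are $r'$-heavy for some power of two $r'<r$. This set does not depend on $h$. Let $r_i$ be the power of two with $p_i\le r_i<2p_i$. Every node of $B_i$ is $r_i$-heavy.

Put $X_q=\emptyset$. For $r<q$, let $X_r$ be the union of:
\begin{itemize}
\item the set $X_{2r}$;
\item a maximal set of $r$-heavy nodes with pairwise distances greater than $2r$, which has at most $2p/r$ elements;
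\item for each $i$ with $r_i\ge r$, at most $p_i/r+1\le3p_i/r$ nodes, picked along the list of $B_i$, such that each node of $B_i$ is at distance less than $r$ from one of them.
\end{itemize}
Then $|X_r|\le10p/r$. Define
\[W_r=\{v\notin Z_r:\ d(v,X_r)\ge r\}.\]
This set avoids $B$, because a cluster with $r_i<r$ lies in $Z_r$ and the other clusters are too close to $X_r$. The set $W_q$ is the complement of $Z_q$, and $W_1$ is the complement of $X_1$. A node of $W_r\setminus W_{2r}$ is $r$-heavy or is at distance less than $2r$ from $X_{2r}$. Hence
\begin{equation}\label{eq:shell}
v\notin X_1\cup W_q\ \Longrightarrow\ v\in W_r\text{ and }d(v,X_r)\le2r\text{ for some }r<q.
\end{equation}

\myparagraph{Step 3: Cutting the forest.}
Fix $r<q$ such that $X=X_r$ is nonempty. Perturb the unit edge lengths of $\Delta$ as in Step~1. For $x\in X$, let $\Psi_x$ be the shortest-path tree of $\Delta$ from $x$, and order all nodes by a preorder of $\Psi_x$ that follows the embedding. The \emph{cell} of $x$ consists of the nodes whose closest node of $X$ is $x$. It is a subtree of $\Psi_x$ containing $x$.

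Label each node $v$ outside this cell by the node $y\in X$ whose cell the tree path from $x$ to $v$ enters first. Then $v$ is closer to $y$ than to $x$. Contracting the cells gives a plane graph, in which the tree edges leaving the cell of $x$ appear around $x$ in preorder. By planarity, the sequence of labels has no subsequence $y,y',y,y'$ with $y\ne y'$. So its number of runs is at most twice the number of neighboring cells. Split the preorder into intervals, one for each run (one interval in all if $|X|=1$). A \emph{class} is the part of the cell of $x$ inside one interval. There are at most $13|X|$ classes in total.

A class with label $y$ consists of the nodes of its interval that are closer to $x$ than to $y$, and these nodes satisfy $d(v,X)=d(v,x)$. Thus the intersection of a class with $W_r$ is determined by $r$, $x$, $y$, and the two ends of the interval.

Call a node \emph{near} if it is within distance $2r$ of $X$. We claim that one can select $O(p)$ nodes, including all of $X$, so that each tree of $\Phi$ left after deleting them has near nodes in at most two classes.

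First, for each interval, select the nodes of depth at most $2r$ on the path of $\Psi_x$ from $x$ to the first node of the interval. These are $O(r|X|)=O(p)$ nodes. Now every $\Psi_x$-ancestor of a near node in the cell of $x$ is either selected or in the same class. Delete the selected nodes from $\Phi$ and scan the rest bottom-up. Whenever the remaining subtree at a node has near nodes in three classes, select that node and remove the subtree. This yields disjoint subtrees $Q_1,\dots,Q_s$, and it suffices to show that $s=O(p)$.

For each $Q_j$ and each of three classes in which it has near nodes, take the node of $Q_j$ in this class that is closest to the corresponding $x$. Its path to $x$ in $\Psi_x$ is a \emph{spoke}. By the property of ancestors above, the spoke meets $Q_j$ only at its end. It has at most $2r$ other nodes. Keep each $Q_j$ independently with probability $1/(12r)$. Call $Q_j$ \emph{good} if it is kept and its three spokes meet no other kept subtree. The expected number of good subtrees is at least $s/(24r)$.

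Contract each good subtree. In each cell, contract to $x$ the spokes of the good subtrees, except for their ends. The remaining last edges of these spokes appear around $x$ in the preorder of their ends, so those of one class are consecutive. We can therefore split $x$ into one node per class and keep the graph planar. The result is a simple planar bipartite graph in which the $g$ good subtrees have degree three. Hence $3g\le2(g+13|X|)$, that is, $g\le26|X|$. This gives $s=O(r|X|)=O(p)$ and proves the claim.

Apply the claim for every $r$, and make each selected node a root by deleting its parent edge. The resulting forest $\Phi'$ has $M=O(p\log p)$ trees. Let $P_v$ be the path of $\Phi'$ from the root of $v$ to $v$. By~\eqref{eq:shell}, $P_v$ without its root lies in the union of $W_q$ and, for each $r$, at most two classes intersected with $W_r$. This union avoids $B$ and is determined by $O(\log p)$ nodes. By Step~1, all paths $P_v$ belong to a family $\mathcal P$ of $N^{O(\log p)}$ paths that can be listed without knowing $h$. (Candidate sets that contain a negative cycle are discarded.)

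\myparagraph{Step 4: Dynamic programming.}
Let $\Gamma$ be the dual of $\Delta$ without the edges dual to $\Phi'$. It is connected and planar, has maximum degree three, and has cycle rank $M-1$. Repeatedly removing leaves and smoothing degree-2 vertices leaves $O(M)$ vertices, so its treewidth is $O(\sqrt M)$. Since its degree is bounded, the triangles of $\Delta$ can be recursively bipartitioned, down to single triangles, so that only $O(\sqrt M)$ edges of $\Gamma$ leave each set $F$ of this hierarchy.

Let $\partial F$ be the set of edges of $\Delta$ with exactly one side in $F$. Every node has even degree in $\partial F$, and $P_u+uv+P_v=0$ modulo two for every edge $uv$ of $\Phi'$. Therefore, modulo two,
\[\partial F=\sum_{uv\in\partial F\setminus\Phi'}(P_u+uv+P_v).\]
So $O(\sqrt M)$ paths of $\mathcal P$ determine $F$ up to complement. They also cover the nodes of $\partial F$, whose heights follow from the heights of the roots.

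Give each node a \emph{value}: its height and, for the center of a gadget, also the list of heights in the gadget. Centers are roots of $\Phi'$. Every cost and constraint can now be attached to an edge, and hence to a triangle. A \emph{state} is a set $F$ of triangles with values on the nodes of $\partial F$, obtained as above from $O(\sqrt M)$ paths of $\mathcal P$ and values at their first nodes. There are $N^{O(\sqrt M\log p)}$ states.

Process the states by increasing $|F|$. For a single triangle, the cost is read off directly. For any other state, minimize the sum of the costs of two states that partition $F$ and agree with it and with each other on common nodes. A node shared by two disjoint sets of triangles is on the boundary of both, so every finite cost comes from a consistent assignment. The hierarchy above shows that the state of all triangles costs at most as much as $h$. \qed
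\end{proof}

To use Lemma~\ref{le:core} we need $N=\poly(k)$. Given an integer $\Lambda$, call a solution \emph{bounded} if all its heights lie in $[0,\Lambda]$.

\begin{lemma}\label{le:sparsify}
Let $\Net$ be a network with no gadgets, nonnegative lengths, and at most $\Lambda$ nodes designated as \emph{terminals}. In time quasi-polynomial in $|\Net|\Lambda$, one can compute a network $\Net'$ of the same kind and of size $\Lambda^{O(1)}$, whose soft arcs are soft arcs of $\Net$, such that:

\smallskip\noindent\prop{S1} The graph of $\Net'$ is a minor of that of $\Net$ in which the terminals stay distinct. Among the terminals and the ends of the soft arcs of $\Net'$, no distance of at most $\Lambda$ increases.

\noindent\prop{S2} Each bounded solution of $\Net$ of cost at most $\Lambda$ yields a bounded solution of $\Net'$ with the same terminal heights and no greater cost.

\noindent\prop{S3} Each bounded solution of $\Net'$ yields a bounded solution of $\Net$ with the same terminal heights and the same violations.
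\end{lemma}

\subsection{Handling the Pieces}\label{sse:pieces}

We process the pieces in the order of contraction. For each component $S$ and each vector $a$ with entries in $[-L,L]$, we compute a value $\tilde T_S(a)\ge T_S(a)$ and, if it is finite, a labeling of the piece with this cost. Costs are now evaluated with the computed values $\tilde T$, except that a vertex confined to its box pays its exact minimum. We maintain the invariant
\begin{equation}\label{eq:inv}
\tilde T_S(a^*_S)=T_S(a^*_S).
\end{equation}
For a small piece, we try all embeddings and all angles in $[-L,L]$, and find the cheapest bends by a flow of constant size. This takes $\poly(k)$ time and preserves~\eqref{eq:inv}.

\begin{lemma}\label{le:large}
A large piece $K$ with $m$ vertices can be processed in $2^{O(\sqrt k\log^{5/2}k)}\,m$ time so that~\eqref{eq:inv} is preserved. If $K$ is the last piece, the same time suffices to find a labeling with the cost of $H^*$.
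\end{lemma}
\begin{proof}
We treat separately the two embeddings of $K$ and the $O(L^2)$ vectors $a$. Unless $K$ is the last piece, $\rho$ gets the table that is $0$ at $-a$ and $\infty$ elsewhere. We compute a value for every choice of the external vertex $z$.

\myparagraph{Step 1: The network.}
Take a BFS tree of the radial graph from $\rho$, and let $\rho=v_0,f_1,v_1,\dots,f_j,v_j=z$ be its path to $z$. In $H_\rho$, for each $i$, add $8$ to the angle of $v_{i-1}$ in $f_i$ and subtract $8$ from the angle of $v_i$ in $f_i$. The result is a labeling $H_z$ with external vertex $z$.

Any other labeling with external vertex $z$ differs from $H_z$ by an integer circulation in Tamassia's network, whose faces correspond to the half-edges of $K$. It is therefore described by integer heights on the half-edges. The angle from a half-edge $x$ clockwise to the next half-edge $y$ changes by $h(y)-h(x)$, and so does $b(e)$ for an edge $e$ traversed from its half $x$ to its half $y$. Conversely, all heights give labelings.

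The network has a node for each half-edge, each vertex, and each face. A half-edge is adjacent to its vertex, to its two faces, to the other half of its edge, and to the half-edges with which it forms a corner. This graph is planar. Two opposite soft arcs express $|b(e)|$; they are doubled on a diagonal edge. Two opposite strict arcs at each corner express the box of a vertex outside $U_z$. Each vertex of $U_z$ forms with its half-edges a gadget that charges the computed table entry, or $\infty$ outside $[-L,L]$. The center of the gadget gets the weight of the vertex times a large constant; other nodes have weight zero.

By \prop{B1} and Lemma~\ref{le:base}, negative lengths occur only at the edges bent in $H_\rho$ and at the vertices $v_i$. Away from the $v_i$, the network does not depend on $z$.

\myparagraph{Step 2: Slabs.}
Let $R'=2R+5$. For each offset $o\in\{0,\dots,|U|+1\}$, cut the BFS levels into \emph{slabs}, starting a new slab at each level congruent to $oR'$ modulo $(|U|+2)R'$. A given vertex is separated from something within distance $R+2$ of it for at most one offset. So for each $z$ there is an offset for which this happens to no vertex of $U_z$; we use this offset for $z$. The slabs that meet $U_z$ are \emph{active}. Every edge that does not lie inside an active slab is far.

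The \emph{slab network} is induced by the faces and vertices of a slab and by the half-edges at these vertices. Take a solution of each active slab network, and put all vertices of the other slabs in their boxes. This defines a $z$-labeling. Its \emph{value} is the total cost of these solutions plus the minima of all vertices outside $U_z$. The value ignores only bends on far edges, so Lemma~\ref{le:local} gives a $z$-labeling that costs at most the value.

Suppose that $a=a^*_S$, that $z=z^*$, and that the embedding is the one of $H^*$. By~\eqref{eq:inv} for the earlier pieces, any minimum-cost solutions of the active slab networks have value at most the cost of an optimal $z$-labeling. Lemma~\ref{le:local} turns them into an optimal $z$-labeling, and it cannot remove a bend inside an active slab, since that would lower the cost further. Apply Lemma~\ref{le:cluster} to this labeling. Form one cluster from each gadget. For each $C_i$, form one more cluster from the gadgets of $U_i$ and the halves of the bent edges of $C_i$. By \prop{O2}, \prop{O3}, and \prop{T3}, a walk of length $O(k_i)$ in the network visits this cluster. The walk stays in one slab if the constant in $R$ is large enough. We conclude that, for some $p=O(k)$:

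\smallskip\noindent$(\dagger)$ \emph{For these choices, every minimum-cost solution of an active slab network is $p$-clustered and has total violation $O(k)$.}

\myparagraph{Step 3: Small networks.}
Consider the union of $K$ and its radial graph, restricted to a slab, with all earlier levels contracted to a root. It is planar and has a spanning tree of depth $O(k^3)$. Triangulate it, and give each triangle the bag formed by the tree paths from its corners to the root. This is a tree decomposition of width $O(k^3)$ whose tree has maximum degree three~\cite{Eppstein}. Drop the contracted root. Add to all bags the vertices of the slab that are in $U$ or on an edge bent in $H_\rho$, and let each vertex bring its half-edges. We obtain a tree decomposition of the slab network with bags of size $t=O(k^3)$. For every $z$, one bag $\beta_z$ contains all gadgets, all negative arcs, and all arcs that depend on $z$.

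Choose $D=L+O(1)$ so that all lengths are at least $-D$ and the heights of consecutive half-edges in a gadget of finite cost differ by at most $D$. Given a solution, apply to all heights the nondecreasing map that has slope one within $D$ of the height of a node of $\beta_z$, and slope zero elsewhere. No height difference grows in absolute value or reverses its sign. Inside $\beta_z$, differences of absolute value at most $D$ are preserved, and larger ones remain at least $D$. So no violation grows, and finite gadget costs are unchanged. After a translation, the heights lie in $[0,2tD]$. We call this \emph{compression}, and we fix $\Lambda=\poly(k)$ larger than $2tD$ and than the bounds in $(\dagger)$.

For adjacent bags $\gamma$ and $\beta$, we compute a \emph{message} from $\gamma$ to $\beta$. It represents the edges that have an end on the side of $\gamma$ and outside $\beta$. Take the messages to $\gamma$ from its other neighbors, add the edges inside $\gamma$ that are not inside $\beta$, with their arcs for $z=\rho$, and apply Lemma~\ref{le:sparsify} with terminals $\beta\cap\gamma$. Each application is to a network of size $\poly(k)$, so it takes $2^{\log^{O(1)}k}$ time. Two passes over the tree compute all messages.

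The \emph{small network} for $z$ consists of the edges inside $\beta_z$, with their arcs and gadgets for $z$, and of the messages to $\beta_z$. It has size $\poly(k)$, and it is planar by \prop{S1}.

\myparagraph{Step 4: Solving.}
For every $z$ and every active slab, apply Lemma~\ref{le:core} to the small network, with $\Lambda\le N=\poly(k)$, and compress the result. By \prop{S3}, it corresponds to a solution of the slab network with the same violations and gadget costs. Choose the $z$ of least value and apply Lemma~\ref{le:local} once.

Consider the choices in $(\dagger)$. By compression and \prop{S2}, the small network has a bounded solution that costs at most the optimum of the slab network. By \prop{S3}, this solution corresponds to a minimum-cost solution of the slab network. By $(\dagger)$ and \prop{S1}, it is $p$-clustered in the small network. So Lemma~\ref{le:core} attains the optimum in every active slab, which proves~\eqref{eq:inv} and the claim on the last piece.

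For each of the $O(k)$ offsets, the slabs have total size $O(m)$. An active slab contains $z$ or is one of the $O(k)$ slabs that meet $U$, so all bags $\beta_z$ are located in $\poly(k)\,m$ time. The running time is dominated by $\poly(k)\,m$ calls to Lemma~\ref{le:core}, each taking $k^{O(\sqrt k\log^{3/2}k)}$ time. \qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:main}.}
Split the degree-4 vertices as in Sec.~\ref{se:prel} and compute the pieces by Lemma~\ref{le:pieces}. Process them in order, using \prop{B3} for the boxes and Lemma~\ref{le:large} for the large pieces. Their total size is $O(n)$, so this takes the stated time. For the last piece we obtain a labeling with the cost of $H^*$.

Now undo the contractions. A vertex that was confined to its box is expanded by \prop{B3}, and any other vertex by the labeling stored for its angles. Gluing does not increase the cost. Finally, move the bends off the diagonal edges and contract these edges. The result is a bend-minimum orthogonal representation of the input graph. It has $O(n)$ bends, and a drawing is obtained from it in $O(n)$ time~\cite{DETT}. \qed

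\section{Lower Bound}\label{se:lower}

We use a variant of the tendrils of Garg and Tamassia~\cite{GT}; our reduction needs them only in constant size. A \emph{$j$-strip} is the graph of a thin corridor that turns $j$ times in the same direction, divided into $j+1$ straight cells and $j$ corner cells. Each cell is a 4-cycle, and consecutive cells share one edge. The \emph{rail} of the strip is the path along the outer side of the turns.

In an orthogonal drawing without bends, every 4-cycle is a rectangle, and consecutive cells lie on opposite sides of their common edge. So the turns at the inner vertices of the rail sum to $j$ or to $-j$, whatever the embedding. Conversely, a rail drawn with either sign can be thickened into a strip.

\medskip\noindent{\bf Proof of Theorem~\ref{th:lower}.}
Under ETH, 3-colorability of $\nu$-vertex planar graphs cannot be decided in $2^{o(\sqrt\nu)}$ time~\cite[Chap.~14]{book}. Given such a graph, add edges to obtain a triangulation. Replace every vertex by a cycle with one vertex for each incident edge. The result is a planar cubic graph. Its \emph{long} edges are those of the triangulation, and each triangle has become a hexagon.

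Subdivide every edge with two \emph{spare} vertices. Let $\tau=24$. Into each long edge of the input graph, insert in series the rails of a $\tau$-strip and of a $3\tau$-strip. Into each added long edge, insert two such pairs. The resulting planar 4-graph $G$ has $O(\nu)$ vertices, so $k=O(\nu)$. The total turn $x_e$ of the rails on a long edge $e$ ranges over $\{\pm2\tau,\pm4\tau\}$ for an input edge. For an added edge, it is a multiple of $2\tau$ and can be any of $0,\pm2\tau,\pm4\tau$.

Suppose that $G$ has a drawing without bends. The cycle that follows a hexagon along the rails has total turn $\pm4$. Apart from inner vertices of rails, it has $6$ original vertices, $12$ spare vertices, and at most $24$ rail ends. Hence the signed sum of the three values $x_e$ has absolute value at most $46<2\tau$, so it is zero. As this holds for every face of the triangulation, there are integers $\chi(v)$ with $x_{uv}=2\tau(\chi(v)-\chi(u))$. Then $\chi\bmod3$ properly colors the input graph.

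Conversely, let $\chi$ be a proper coloring with colors $0,1,2$. Take an embedding-preserving orthogonal representation of the cubic graph with at most two bends per edge; it exists by~\cite{DLP}, as the graph is triconnected. Put spare vertices at the bends. On each long edge $uv$, let the rails turn by $2\tau(\chi(v)-\chi(u))$ in total. These turns cancel around every face, so we still have an orthogonal representation. Draw it and thicken the rails to obtain a drawing of $G$ without bends. \qed

\section{Open Problems}\label{se:open}

Our results leave three questions. (i) Can the running time be reduced to $2^{O(\sqrt k)}\,n$, matching Theorem~\ref{th:lower}? (ii) Can the dependence on $k$ be made additive, as in $2^{\tilde O(\sqrt k)}+O(n)$? (iii) Can one also minimize, within the same time, the largest number of bends on an edge among all bend-minimum drawings, as is done in~\cite{DLOP} for planar 3-graphs?

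\appendix

\section{Additional Material for Section~\ref{se:prel}}

\noindent{\bf Proof of Lemma~\ref{le:pieces}.}
After the splitting, every maximal 2-edge-connected subgraph is a block or a single vertex. Root the tree formed by these subgraphs and the bridges. We process it bottom-up and contract each proper subtree to a vertex of degree one.

Let $B$ be the current subgraph, and let $u$ be the end in $B$ of its parent bridge, or any vertex if $B$ is the root. Suppose first that $B$ is a block. Contract each vertex of $B$ with its degree-1 neighbors, except for $u$ when $B$ is not the root. These pieces are small.

Take the SPQR-tree of $B$ without Q-nodes, rooted at a node whose skeleton contains $u$ with its full degree in $B$. No vertex has degree three or more in two skeletons. Hence P- and R-nodes are adjacent only to S-nodes, and the pertinent graph of a non-root P- or R-node, poles included, is a component with two legs. Visit the tree bottom-up.
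\begin{itemize}
\item At an S-node, each child has become a vertex of degree two. Repeatedly contract two adjacent vertices other than the poles (other than $u$, at the root), until only one is left. The pieces are triangles. In this way each child of a P- or an R-node becomes a subdivision vertex of its skeleton.
\item At an R-node with skeleton $J$, let $u'$ be a pole, or $u'=u$ at the root. The sides of the 3-edge cuts of $J$ that avoid $u'$ form a laminar family, whose tree is computable in linear time~\cite{NRSS}. Contract the sides with at least two vertices, bottom-up, together with the subdivision vertices of their inner edges. Contracting one side of a 3-edge cut keeps a graph simple and triconnected, unless the other side is a single vertex, and it creates no new cut. So these pieces are large.
\item What remains of the skeleton of a P- or an R-node is a subdivision either of at most four parallel edges or of a triconnected graph as in \prop{T1}. For an R-node, the first case holds whenever $u'$ has degree three. If the node is not the root, contract its pertinent graph. In this piece, $\rho$ subdivides the reference edge.
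\end{itemize}

If $B$ is not the root, then $u$ has degree at most three in $B$, so only $O(1)$ vertices of $B$ remain. This is also true if $B$ is a single vertex. Contract them with the contracted subtrees attached to $u$; the piece is small. If $B$ is the root, what remains is the last piece. This proves \prop{T1}. A contraction of $j\ge2$ vertices has a piece with $j+1$ vertices and removes $j-1$ vertices, so the total size is $O(n)$.

If $S$ has no hard vertex, each small piece above is a subdivision of three parallel edges or has at most one vertex of degree three. This gives \prop{T2}.

For \prop{T3}, the face to the left of $C$ changes only at a left end, which gives the closed walk. Let $\lambda(C)\le3$. The vertices of $J$ strictly to the left of $C$, if any, form one side of a cut with at most three edges. The other side contains $C$, so by \prop{T1} there is only one such vertex. Thus the left side of $C$ is empty, or contains one chord, or contains one vertex with three edges to $C$. In each case the claim holds. \qed

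\section{Additional Material for Section~\ref{se:properties}}

\noindent{\bf Proof of Lemma~\ref{le:base}.}
Choose a face $f$ at $\rho$ as the external face of $J$. Replace each degree-4 vertex of $J$ by a 4-cycle. Subdivide four times each edge of these 4-cycles, and each of three edges of $f$. Consider a cycle $C$ with $f$ on its left and $\lambda(C)\le3$. Either it uses an edge of a new 4-cycle, or it comes from a cycle of $J$ and contains one of the three edges by \prop{T3}. So Theorem~\ref{th:RNN} applies.

In the resulting representation, contract the subdivided 4-cycles and regard the other twelve subdivision vertices as possible bends. Give the degree-2 vertices of $K$ flat angles, and subtract $8$ from the angle of $\rho$ in $f$. Finally, rotate each diagonal edge by half a unit. This changes only the four adjacent angles, which are at vertices of $U$, and gives them the required fractional parts. \qed

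\medskip\noindent{\bf Proof of Lemma~\ref{le:ordinary}.}
The claims are clear for an original vertex. Otherwise, let $K$ be the piece of $v$ and let $\rho$ be external. By induction, we may confine all other vertices of $K$ to their boxes. Fix an embedding, and let $f(a)$ be the minimum cost when $\rho$ has angles $-a$. This is the value of a min-cost flow.

We first show that every standard vector $a$ minimizes $f$. Take a cheapest labeling $H$ with arbitrary angles at $\rho$, and use its bend numbers as capacities. Prescribe the angles $-a$ at $\rho$ and apply Lemma~\ref{le:tight}. Suppose that an edge of a tight cycle $C$ exceeds its capacity. Then $C$ passes through $\rho$, since otherwise it would turn more than in $H$. Its turn at $\rho$ is $2+\sigma$, where $\sigma\ge1$ is the sum of the entries of $a$ on its right. If $\sigma\ge2$, then $t(C)\ge5$ by $(\ast)$. If $\sigma=1$, then $\rho$ has a third edge on the left. Since $K-\rho$ is connected, $C$ has a left end at another vertex, and again $t(C)\ge5$. Both cases contradict~\eqref{eq:turn}.

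By complementary slackness, the cheapest labelings with arbitrary angles at $\rho$ are the feasible flows of a network with modified bounds. The values of such flows on the arcs at one node are the integer points of a base polyhedron. With at most three coordinates, these points form a box.

Suppose that $a$ does not minimize $f$. Decompose into conformal cycles the difference between a cheapest flow and a cheapest flow for $a$. One of the cycles has negative cost, and it must pass through $\rho$. So moving one unit between two entries of $a$ lowers $f$ by at least one. Outside $v$, this move is compensated by one bend on the leg between the two corners, which has price $1$. Repeating this reaches the box.

By \prop{T2}, the only other embedding is the mirror image. If $v$ has degree one or three, mirroring preserves the angle between each pair of legs, so $T_v=f$. If $v$ has degree two, then $T_v(a_1,a_2)=\min\{f(a_1,a_2),f(a_2,a_1)\}$. Its minimizers form the union of two intervals containing $(2,2)$, which is again a standard box. This proves \prop{B1} and \prop{B2}.

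For \prop{B3}, start from a labeling with standard vectors and $O(1)$ bends. It is given by Lemma~\ref{le:base} for a large piece and is immediate for a small one. Canceling $O(1)$ negative cycles gives a cheapest labeling. Each residual network has $O(1)$ negative arcs and all its other costs are $0$ or $1$, so these cycles and the final potentials are found in linear time. In the network with modified bounds, each end of each interval of the box is given by a maximum flow between $\rho$ and a face at $\rho$. A given vector of the box is reached by at most two flows, each between two faces at $\rho$. In all cases the source and the sink are adjacent in a planar network, so the flow is computed in linear time~\cite{Hassin,HKRS}. \qed

\section{Additional Material for Section~\ref{se:algorithm}}

\noindent{\bf Proof of Lemma~\ref{le:sparsify}.}
We reduce first the soft arcs and then the strict arcs.

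\myparagraph{Step 1: Soft arcs.}
We encode heights by cuts, as in~\cite{Ishikawa}. For each node $v$ and $1\le i\le\Lambda$, create a vertex $(v,i)$, standing for $h(v)\ge i$, with an arc to $(v,i-1)$ if $i>1$. For each arc $(u,v)$ of length $\ell$ and each $i>\ell$, add an arc from $(v,i)$ to $(u,i-\ell)$. If $(u,v)$ is soft, subdivide this arc by a \emph{soft vertex}. Replace each $(v,i)$ by $\Lambda+1$ twins, so that a minimum cut of size at most $\Lambda$ consists of soft vertices. Let $X$ be the set of twins that belong to terminals.

Given terminal heights, let $X_1$ consist of the twins in $X$ with $i\le h(v)$, and let $X_2=X\setminus X_1$. A bounded solution of cost $c$ gives an $(X_1,X_2)$-cut with $c$ soft vertices. Conversely, given a cut of soft vertices, let $h(v)$ be the largest $i$ such that $(v,i)$ is still reachable from $X_1$, or $0$ if there is none. This is a bounded solution with the given terminal heights, and the violation of each arc is at most the number of its soft vertices in the cut.

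Apply Theorem~\ref{th:KW}, and make strict every soft arc that has no vertex in the computed set. Only $\Lambda^{O(1)}$ soft arcs remain, and \prop{S2} and \prop{S3} hold so far.

\myparagraph{Step 2: Strict arcs.}
We adapt the distance-preserving minors of~\cite{KNZ} to directed lengths. Let $Y$ consist of the terminals and the ends of the remaining soft arcs. For each pair of these nodes at distance at most $\Lambda$, retain the edges of one path that realizes the distance, and add its nodes to $Y$. We still have $|Y|=\Lambda^{O(1)}$.

Contract all directed cycles of length zero that avoid $Y$; every solution is constant on them. Break ties as in Lemma~\ref{le:core}. For each ordered pair of nodes of $Y$, retain the shortest path of strict arcs with no inner node in $Y$, provided that its length is at most $\Lambda$. Retain also the remaining soft arcs, and delete everything else.

If two retained directed paths visit two inner nodes in the same order, they coincide between them. So their maximal common inner subpaths occur in opposite orders. Between the first nodes of two consecutive common subpaths, the two paths form a closed walk that avoids $Y$ and hence has length at least one. Therefore two paths have at most $2\Lambda+1$ such subpaths. It follows that only $\Lambda^{O(1)}$ nodes outside $Y$ have two incoming or two outgoing arcs. Smooth all other nodes outside $Y$, adding up the lengths. The resulting network $\Net'$ has size $\Lambda^{O(1)}$ and satisfies \prop{S1} and \prop{S2}.

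For \prop{S3}, let $\delta(s,v)$ be the length of a shortest path of strict arcs from $s$ to $v$ after Step~1. A bounded solution of $\Net'$ satisfies $h(s')-h(s)\le\delta(s,s')$ for all $s,s'\in Y$. Thus
\[h(v)=\min\Bigl\{\Lambda,\ \min_{s\in Y}\bigl(h(s)+\delta(s,v)\bigr)\Bigr\}\]
extends its heights on $Y$ to a bounded solution of $\Net$ with the same violations. \qed

\end{document}
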